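\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\F{\mathbb F}
\def\Ac{\mathcal A}\def\Ec{\mathcal E}\def\Jc{\mathcal J}\def\Lc{\mathcal L}
\def\Mc{\mathcal M}\def\Qc{\mathcal Q}\def\Tc{\mathcal T}\def\Ic{\mathcal I}
\def\eps{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\title{Optimal convergence rates in the Feynman--Kac representation\\ of Hamilton--Jacobi--Bellman IPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kharroubi and Pham represented solutions of Hamilton--Jacobi--Bellman (HJB) integro-partial differential equations (IPDEs) by backward stochastic differential equations (BSDEs) with nonpositive jumps. We prove a sharp quantitative form of their theorem. The diffusion may degenerate, the L\'evy measure may be infinite, and the generator need not be convex. For any compact control set, the minimal solution gives the unique viscosity solution. For Lipschitz data and a randomizing measure of dimension $q$, the penalized BSDEs converge at the rate $n^{-1/(q+2)}$, which is optimal. If the constraint is imposed only on a time grid of mesh $h$, the error is $O(h^{1/2})$ for diffusions and for finite L\'evy measures. This is also optimal, and it improves the known order $1/4$ for piecewise constant policies. For general L\'evy measures we obtain the order $1/4$ and show that no larger order holds uniformly in the data in all dimensions.
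\end{abstract}

\section{Introduction}

The Feynman--Kac formula expresses the solution of a linear parabolic equation as an expectation along a diffusion, and BSDEs extend it to semilinear equations (see \cite{BBP} for the case with jumps). Neither covers the HJB equation
\begin{equation}\label{HJB0}
\partial_tv+\sup_{a\in A}\Big[b(x,a)\cdot Dv+\tfrac12\tr\big(\sigma\sigma^\top(x,a)D^2v\big)+f\big(x,a,v,\sigma^\top(x,a)Dv\big)\Big]=0,
\end{equation}
in which the control acts on the second-order term. Kharroubi and Pham \cite{KP} replace the control by a pure jump process whose marks have intensity $\lambda(da)$, and they constrain the corresponding jumps of the BSDE to be nonpositive. Their main result \cite[Theorem 3.1]{KP} is that the minimal solution yields a viscosity solution of \eqref{HJB0} and of its integro-differential extension. It requires $A$ to be the closure of a connected open set, with $\lambda(\partial A)=0$. For the terminal condition it also requires $f$ to depend on the jumps through a single scalar integral.

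When $f=f(x,a)$, the representation has since been extended to path-dependent problems and general control spaces \cite{FP,BCFP,BCC}; see the survey \cite{Fu}. For nonlinear $f$ with the scalar structure just mentioned, uniqueness of viscosity solutions is studied in \cite{BBP,LP,WZ}.

Our goal is to find how fast the representation converges. The minimal solution is reached in two ways. The first is penalization, which produces functions $v_n\uparrow v$. Penalization rates are available for impulse control \cite{BPTW} and optimal stopping \cite{Li}, but we know of none for \eqref{HJB0}. The second way is to impose the constraint on a grid of mesh $h$. Kharroubi, Langren\'e and Pham \cite{KLP} obtained for it the order $1/10$ when $f=f(x,a,y)$, and $1/6$ when $f=f(x,a)$. The latter case rests on approximation by piecewise constant policies, for which Krylov \cite{Kr99} proved the order $1/6$ and Jakobsen, Picarelli and Reisinger \cite{JPR} the order $1/4$. This is the best order that their truncation argument can give, and it is the bound used in recent work \cite{BCSW}. For processes with jumps, see \cite{DP} for a rate with smooth coefficients, and \cite{DRZ} for convergence without a rate with nonlinear generators.

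We work with the whole class of coefficients and generators of \cite{KP}. We remove the three restrictions above and prove continuity and uniqueness. For a Lipschitz terminal condition $g(x)$, we then show that
\[
\begin{array}{ll}
0\le v-v_n\le C(1+|x|)\,n^{-1/(q+2)}&\text{if balls of radius $r\le1$ have $\lambda$-measure at least }cr^q,\\[2pt]
0\le v-v^h\le C(1+|x|)\,h^{1/2}&\text{if the L\'evy measure is finite or zero},\\[2pt]
0\le v-v^h\le C(1+|x|)\,h^{1/4}&\text{for any L\'evy measure},
\end{array}
\]
where $v^h$ is the discretely constrained approximation. All three exponents are optimal in the sense of Theorem \ref{T4}.

We follow Krylov's strategy \cite{Kr99,Kr00} of mollifying the approximation to obtain a smooth supersolution. The new point is that the consistency error is not bounded by fourth derivatives. It is absorbed by the slack in the inequality that is being mollified. To see how, suppose that $A$ is finite and that $\Ac^av^a+n(w-v^a)\le0$, where $w=\max_av^a$ and the $\Ac^a$ are linear parabolic operators with constant coefficients. There is a kernel $\rho>0$ of spatial width $O(n^{-1/2})$ such that $|\Ac^a\rho|\le n\rho$ for all $a$. Then
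\[
\Ac^a(\rho*w)=\rho*\Ac^av^a+(\Ac^a\rho)*(w-v^a)\le0 .
\]
On a time grid, a similar argument works if $\rho$ has compactly supported Fourier transform, the penalty being replaced by an Euler--Maclaurin formula. To treat nonconvex generators we add the value as a state variable. This device comes from stochastic target problems and level-set methods \cite{ST,BPZ}.

Section 2 gives the framework, the results and a priori estimates. Section 3 proves the error bounds and the representation. Section 4 proves optimality, and Section 5 concludes.

\section{BSDE with nonpositive jumps and its approximations}

\subsection{Formulation and assumptions}

Write $\jb x=(1+|x|^2)^{1/2}$ and $[\ell]=1\wedge|\ell|$. Let $A$ be a nonempty compact subset of a Euclidean space and $\lambda$ a finite measure on $A$. Let $\nu$ be a measure on a Borel set $L\subset\R^l\setminus\{0\}$ with $\int[\ell]^2\nu(d\ell)<\infty$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. Set
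\[
\mu(r)=\inf_{a\in A}\lambda\big(B(a,r)\big),\qquad \Lambda(\delta)=\nu\big([\ell]>\delta\big)\le C\delta^{-2}.
\]
Let $W$ be a $d$-dimensional Brownian motion, and let $\vartheta,\pi$ be Poisson measures with intensities $\nu(d\ell)dt$, $\lambda(da)dt$, the three being independent. Tildes denote compensated measures. The forward process, started from $(x,a)$ at time $t$, is
\[
dX_s=b(X_s,I_s)ds+\sigma(X_s,I_s)dW_s+\int_L\beta(X_{s-},I_{s-},\ell)\tilde\vartheta(ds,d\ell),\qquad dI_s=\int_A(a'-I_{s-})\pi(ds,da').
\]
The next two conditions are in force throughout. They are (HFC), (HBC1) and (HBC2) of \cite{KP}.

\begin{description}
\item[(HFC)] The functions $b,\sigma$ are Lipschitz in $(x,a)$, and
\[
|\beta(x,a,\ell)|\le C\jb x[\ell],\qquad |\beta(x,a,\ell)-\beta(x',a',\ell)|\le C(|x-x'|+|a-a'|)[\ell].
\]
\item[(HBC)] The function $g(x,a)$ is continuous with polynomial growth. The generator $f(x,a,y,z,u)$, where $u\in L^2(\nu)$, is Lipschitz in all its arguments, and
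\[
f(x,a,y,z,u)-f(x,a,y,z,u')\le\int_L\gamma\,(u-u')\,d\nu
\]
for a measurable $\gamma=\gamma(x,a,\ell,y,z,u,u')$ with $-c[\ell]\le\gamma\le C[\ell]$ and $0\le c<1$.
\end{description}
The following conditions are assumed only where stated.
\begin{description}
\item[(H$\lambda$)] The support of $\lambda$ is $A$. Equivalently, $\mu(r)>0$ for all $r>0$.
\item[(H$g$)] The function $g$ is Lipschitz and does not depend on $a$.
\end{description}

The BSDE with nonpositive jumps is
\begin{equation}\label{BSDE}
\begin{aligned}
Y_s={}&g(X_T,I_T)+\int_s^Tf(X_r,I_r,Y_r,Z_r,U_r)dr+K_T-K_s\\
&-\int_s^TZ_r\,dW_r-\int_s^T\!\!\int_LU_r(\ell)\tilde\vartheta(dr,d\ell)-\int_s^T\!\!\int_AQ_r(a')\tilde\pi(dr,da'),
\end{aligned}
\end{equation}
with $K$ nondecreasing and $Q\le0$. In the $n$th penalized BSDE the constraint is dropped and $dK_s=n\int_AQ_s^+d\lambda\,ds$. For smooth $\varphi$ put
\begin{align*}
\Mc^a\varphi(t,x)&=\big(\varphi(t,x+\beta(x,a,\ell))-\varphi(t,x)\big)_{\ell\in L},\\
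\Lc^a\varphi&=b\cdot D\varphi+\tfrac12\tr(\sigma\sigma^\top D^2\varphi)+\int_L(\Mc^a\varphi-\beta\cdot D\varphi)\,d\nu,\\
H^a[\varphi]&=\partial_t\varphi+\Lc^a\varphi+f(x,a,\varphi,\sigma^\top D\varphi,\Mc^a\varphi),
\end{align*}
with $b,\sigma,\beta$ evaluated at $(x,a)$. The HJB equation is
\begin{equation}\label{HJB}
-\sup_{a\in A}H^a[v]=0\quad\text{on }[0,T)\times\R^d,
\end{equation}
with terminal value $\hat g=\max_ag(\cdot,a)$. A (viscosity) subsolution is an upper semicontinuous $V$ on $[0,T]\times\R^d$ such that $\sup_aH^a[\varphi](t,x)\ge0$ whenever $\varphi\in C^{1,2}$ and $\varphi\ge V$, with equality at $(t,x)$, $t<T$. Supersolutions are defined symmetrically. Both are always taken to have polynomial growth.

We use the following facts from \cite[Theorem 2.1, Lemma 3.1 and Proposition 3.1]{KP}, which need only (HFC) and (HBC). Equation \eqref{BSDE} has a minimal square-integrable solution $Y_s=v(s,X_s,I_s)$. The penalized solutions are $Y^n_s=v_n(s,X_s,I_s)$, and $v_n\uparrow v$. Each $v_n$ is continuous, has polynomial growth, and is a viscosity solution of
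\begin{equation}\label{pen}
-H^a[v_n(\cdot,\cdot,a)]-\int_A(\Delta+n\Delta^+)\,d\lambda=0,\qquad \Delta=v_n(t,x,\cdot)-v_n(t,x,a).
\end{equation}

We use \eqref{pen} in two standard equivalent forms (cf.\ \cite[Lemma 3.3]{BBP} and \cite{BI}). First, it contains no derivative in $a$, so it holds for each fixed $a$ with the $\lambda$-integral as a continuous source term. Second, if $v_n$ is Lipschitz in $x$, the supersolution inequality holds for every parabolic subjet, with $\Mc^a$ applied to $v_n$ itself. This follows by taking test functions that increase to $v_n$, using monotone convergence in $\Lc^a$ and dominated convergence in $f$. In particular, the $\nu$-integral is then finite.

Under (H$g$), the discretely constrained approximation of \cite{KLP} is defined as follows. Take any grid $0=t_0<\dots<t_N=T$ of mesh $h\le1$, and set $v^h(T,\cdot,a)=w_N=g$. On $[t_k,t_{k+1})$, let $v^h$ be the function $v_0$ associated with the horizon $t_{k+1}$ and the terminal condition $w_{k+1}$. Then set $w_k=\max_av^h(t_k,\cdot,a)$. Here any finite measure $\lambda$ is allowed. If $\lambda=0$ and $f=f(x,a)$, then $w_k$ is the value of the control problem over policies that are constant on each cell of the grid.

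\subsection{Main results}

\begin{Theorem}\label{T1}
Assume \emph{(H$\lambda$)}. For $t<T$, the function $v(t,x,a)$ does not depend on $a\in A$. Extended by $v(T,\cdot)=\hat g$, it is a continuous viscosity solution of \eqref{HJB}. Every subsolution $V$ with $V(T,\cdot)\le\hat g$ satisfies $V\le v$, and every supersolution $V$ with $V(T,\cdot)\ge\hat g$ satisfies $V\ge v$. In particular, $v$ is the unique solution and does not depend on $\lambda$.
\end{Theorem}

From now on, $C$ and $K_0$ denote constants that depend only on $d$, $T$, the constants in the assumptions, and upper bounds for
\begin{equation}\label{data}
|b(0,\cdot)|,\quad|\sigma(0,\cdot)|,\quad|f(0,\cdot,0,0,0)|,\quad|g(0,\cdot)|,\quad\textstyle\int[\ell]^2d\nu,\quad\lambda(A),\quad\operatorname{diam}A.
\end{equation}

\begin{Theorem}\label{T2}
Assume \emph{(H$\lambda$)} and \emph{(H$g$)}. There are $K_0$ and $C$ such that, if $\delta\in(0,1]$ and
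\begin{equation}\label{cond}
n\,\delta^2\mu(r)\,\mu(\delta/r)\ge K_0\qquad\text{for all }r\in[\delta,1],
\end{equation}
then $0\le v-v_n\le C\jb x\delta$ on $[0,T]\times\R^d\times A$. In particular, if $\mu(r)\ge c\,r^q$ on $(0,1]$ for some $c>0$ and $q\ge0$, then
\[
0\le v(t,x)-v_n(t,x,a)\le C'\jb x\,n^{-1/(q+2)},\qquad n\ge1,
\]
where $C'$ depends also on $c$ and $q$.
\end{Theorem}

The case $q=0$ covers finite control sets. For Lebesgue measure on a convex body, $q$ is the dimension of the body.

\begin{Theorem}\label{T3}
Assume \emph{(H$g$)}, and let $v$ be the solution of \eqref{HJB} with terminal value $g$. Then
\[
0\le v(t,x)-v^h(t,x,a)\le C\jb x\Big(\delta+\frac{h\Lambda(\delta)}{\delta}\Big),\qquad \sqrt h\le\delta\le1 .
\]
Thus the error is $O(h^{1/(2+\alpha)})$ if $\Lambda(\delta)=O(\delta^{-\alpha})$. It is $O(h^{1/2})$ if $\nu$ is finite, and it is always at most $C\jb xh^{1/4}$.
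\end{Theorem}

\begin{Theorem}\label{T4}
Each of the following lower bounds holds at some point $(0,x,a)$ with $|x|\le1$, for $T=1$ and a constant $c>0$ independent of $n$ and $h$.
\begin{enumerate}
\item[(i)] For each integer $q\ge0$, there is a problem as in Theorem \ref{T2}, with $d=1$ and $\nu=0$, such that $v-v_n\ge c\,n^{-1/(q+2)}$ for all $n\ge1$.
\item[(ii)] There is a problem as in Theorem \ref{T3}, with $d=1$, $\nu=0$ and $\lambda=0$, such that $v-v^h\ge c\,h^{1/2}$ on uniform grids with $N\ge4$ even.
\item[(iii)] For each $k\ge1$, there is a sequence of problems as in Theorem \ref{T3}, with $d=3k$ and $\lambda=0$, and of uniform grids with $h\to0$, such that $v-v^h\ge c\,h^{1/4+1/k}$. The constants in the assumptions and the quantities \eqref{data} stay bounded along the sequence.
\end{enumerate}
\end{Theorem}

\subsection{A priori estimates}

Write $\hat v_n=\max_av_n(\cdot,\cdot,a)$.

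\begin{Lemma}\label{apriori}
The following bounds are uniform in $n$ and in the grid.
\begin{enumerate}
\item[(i)] Changing $g$ by at most $\eta\jb x^p$ changes $v_n$ by at most $C_p\eta\jb x^p$.
\item[(ii)] If $g$ is Lipschitz in $(x,a)$, then so is $v_n$, and $|v_n|\le C\jb x$. Moreover, for $\tau=s-t>0$ and $r>0$,
\[
|v_n(t,x,a)-\hat v_n(s,x)|\le C\jb x\sqrt\tau+Cr+e^{-n\mu(r)\tau}\osc_Av_n(s,x,\cdot).
\]
\item[(iii)] Assume \emph{(H$g$)} and let $\delta\in(0,1]$. Let $\tilde v=v_n$ with $n\delta^2\mu(\delta)\ge1$, or $\tilde v=v^h$ with $h\le\delta^2$. Then $\tilde v$ is $C$-Lipschitz in $x$, $|\tilde v|\le C\jb x$, and
\begin{equation}\label{reg}
|\tilde v(t,x,a)-\tilde v(t',x,a')|\le C\jb x\big(\delta+|t-t'|^{1/2}\big).
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Step 1: stability.} For a predictable field $\kappa$ with values in $[1,n+1]$, let $\P^\kappa$ be the Girsanov measure under which $\pi$ has compensator $\kappa\,d\lambda\,dt$ \cite[Section 2.3]{KP}. The characteristics of $W$ and $\vartheta$ are unchanged. Hence the usual moment bounds on $X$ hold uniformly in $\kappa$ and $n$, and so do
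\[
\E^\kappa|X_s-X'_s|^2\le e^{C\tau}(|x-x'|^2+C\tau|a-a'|^2),\qquad \E^\kappa|X_s-x'|^2\le e^{C\tau}(|x-x'|^2+C\tau\jb{x'}^2),
\]
where $X'$ starts from $(x',a')$.

Let $Y'$ be either the $n$th penalized solution for other initial and terminal data, or a constant (with $Q'=0$). Choose $\kappa$ so that $n(Q^+-Q'^+)=(\kappa-1)(Q-Q')$. Under $\P^\kappa$ the penalty disappears from the equation for $Y^n-Y'$, and It\^o's formula gives
\begin{equation}\label{stab}
|Y^n_t-Y'_t|^2\le e^{C\tau}\,\E^\kappa\Big[|Y^n_s-Y'_s|^2+\int_t^sd_r^2\,dr\Big].
\end{equation}
Here $d_r=|X_r-X'_r|+|a-a'|$ in the first case, and $d_r=\jb{X_r}+|Y'|$ in the second. This proves (i) and the first sentence of (ii).

\emph{Step 2: time increments.} Under any $\P^\kappa$,
\[
dY^n=-f\,dr-dK^\kappa+dM,\qquad dK^\kappa=\int_A\big(nQ^+-(\kappa-1)Q\big)d\lambda\,dr\ge0,
\]
where $M$ is a local martingale. The process $K^\kappa$ vanishes for $\kappa^*=1+n\mathbf 1_{Q>0}$. Apply It\^o's formula to $|Y^n|^2$, after localization, and use $K^\kappa_T\le2\sup|Y^n|+\int|f|dr+|M_T|$, as in \cite[Lemma 2.3]{KP}. Since $|Y^n|\le C\jb X$, we get $\E^\kappa\int(|Z|^2+\|U\|^2)dr\le C\jb x^2$. Therefore $\E^\kappa\int_t^s|f|dr\le C\jb x\sqrt\tau$, and
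\[
\E^\kappa v_n(s,x,I_s)-C\jb x\sqrt\tau\le v_n(t,x,a)\le\hat v_n(s,x)+C\jb x\sqrt\tau ,
\]
where the upper bound uses $\kappa^*$. Take $\kappa=1+n\mathbf 1_B$, with $B$ the ball of radius $r$ around a maximizer of $v_n(s,x,\cdot)$. Then $\P^\kappa(I_s\notin B)\le e^{-n\mu(r)\tau}+\lambda(A)\tau$. Since $\osc_Av_n\le C$, this proves (ii).

\emph{Step 3: proof of (iii).} Let $o(t)=\osc_Av_n(t,x,\cdot)$, so that $o(T)=0$. By (ii) with $r=\delta$, we have $o(t)\le C\jb x\delta$ for $t\ge T-\delta^2$, and $o(t)\le C\jb x\delta+2e^{-1}o(t+\delta^2)$ otherwise. Hence $o\le C\jb x\delta$, and (ii) gives \eqref{reg}.

For $v^h$, apply \eqref{stab} with $n=0$ on each cell. Over a time $\tau$, a bound $c$ on the squared Lipschitz constant, or on $|v^h|^2/\jb x^2$, becomes $e^{C\tau}(c+C\tau)$. Likewise, fix $x'$ and $k$. A bound $|v^h(\cdot,x,\cdot)-w_k(x')|^2\le c|x-x'|^2+c'\jb{x'}^2$ propagates backward with
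\[
c\mapsto e^{C\tau}(c+C\tau),\qquad c'\mapsto e^{C\tau}\big(c'+C\tau(1+c)\big).
\]
Maximizing over $a$ preserves all these bounds. Thus $|v^h(t,x',a)-w_k(x')|\le C\jb{x'}(t_k-t)^{1/2}$ for $t<t_k$, which gives \eqref{reg}.
\end{proof}

\section{Nonlinear IPDE and error estimates}

Until Section \ref{final} we assume (H$g$), fix $\delta\in(0,1]$, and treat two cases together:
\[
\text{Case P: }\ \tilde v=v_n\text{ and \eqref{cond} holds};\qquad\qquad\text{Case D: }\ \tilde v=v^h\text{ and }K_0h\le\delta^2 .
\]
The constant $K_0$ will be chosen large, and the constants $C$ do not depend on it. Taking $r=\delta$ in \eqref{cond} gives $n\delta^2\mu(\delta)\ge K_0/\lambda(A)$. So Lemma \ref{apriori}(iii) applies in both cases.

\subsection{Comparison with barriers}

Let $p\ge1$ and $\Gamma_p=e^{C_p(T-t)}\jb x^p$. If $C_p$ is large, (HFC) and the Lipschitz property of $f$ give
\begin{equation}\label{Gamma}
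H^a[\varphi+c\,\Gamma_p]\le H^a[\varphi]-c\,\Gamma_p,\qquad c\ge0,\quad\varphi\in C^{1,2}.
\end{equation}

\begin{Lemma}\label{barrier}
Let $\eta>0$, and let $\omega\ge0$ be continuous with $\int_0^T\omega\le C$. Suppose that for each $R\ge1$ there is a continuous function $G$ on $[0,T]\times\R^d$ with the following properties.
\begin{enumerate}
\item[(a)] $G\ge\tilde v-C\eta(R+\jb x)$ everywhere, and $G\le\tilde v+C\eta R$ for $|x|\le R$.
\item[(b)] For $\bar t<T$ and $|\bar x|\le R$, there is a smooth $\varphi\ge G$, equal to $G$ at $(\bar t,\bar x)$, such that $\sup_aH^a[\varphi](\bar t,\bar x)\le C\eta R\,\omega(\bar t)$.
\end{enumerate}
Then every subsolution $V$ with $V(T,\cdot)\le g$ satisfies $V\le\tilde v+C\eta\jb x$.
\end{Lemma}

\begin{proof}
For $C$ large, $C\Gamma_1(T,\cdot)\ge g$ and $H^a[C\Gamma_1]\le0$. Take $p>1$ larger than the order of growth of $V$, and let $c\ge0$ be minimal such that $V\le C\Gamma_1+c\Gamma_p$. If $c>0$, equality is attained at some $t<T$, which contradicts \eqref{Gamma}. So $c=0$, and $\Theta=\sup(V-\tilde v)^+/\jb x$ is finite.

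Fix $R$ and put $\psi(t)=C\eta R\,e^{C(T-t)}(1+\int_t^T\omega)$. If $C$ is large, then $H^a[\varphi+\psi](\bar t,\bar x)\le0$ in (b), and $V\le G+\psi$ for $t=T$, $|x|\le R$. For $|x|>R$, (a) gives $V\le G+c_0\Gamma_2$ with $c_0=C(\Theta+\eta)/R$.

Let $c\ge0$ be minimal such that $V\le G+\psi+c\Gamma_2$. If $c>c_0$, equality is attained at a point with $\bar t<T$ and $|\bar x|\le R$. The test function $\varphi+\psi+c\Gamma_2$ then contradicts \eqref{Gamma}. Hence, for some $C_1\ge1$ independent of $R$,
\[
V-\tilde v\le C\eta R+C_1(\Theta+\eta)\jb x^2/R,\qquad |x|\le R.
\]
For given $x$, choose $R=2C_1\jb x$. This gives $\Theta\le C\eta+\Theta/2$.
\end{proof}

\subsection{Reduction to a linear inequality with constant coefficients}

Fix $R\ge1$ and put $\eps=R\delta$. For a function $w$ of $x$, write $w_\eps(x)=\min_y\{w(y)+|x-y|^2/(2\eps)\}$. For $0<t<T$, define
\[
u^a(t,\cdot)=\min_{a'\in A}\big\{v_n(t,\cdot,a')_\eps+\eps|a-a'|^2\big\}\quad\text{(Case P)},\qquad u^a(t,\cdot)=v^h(t-,\cdot,a)_\eps\quad\text{(Case D)}.
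\]
Set $u^a(t,\cdot)=g_\eps$ for $t\ge T$, and $u^a(t,\cdot)=(\max_{a'}\tilde v(0,\cdot,a'))_\eps$ for $t\le0$.

The function $u^a$ is $C$-Lipschitz in $x$, and $u^a-|x|^2/(2\eps)$ is concave in $x$. It is left-continuous in $t$, and continuous except at finitely many times, where it jumps downward. It does not depend on $a$ for $t\notin(0,T)$, nor at the grid times in Case D. By \eqref{reg},
\begin{equation}\label{ureg}
|u^a(t,x)-\tilde v(t',x',a')|\le C\big(\eps+|x-x'|+\jb{x'}(\delta+|t-t'|^{1/2})\big).
\end{equation}
Put $u=\max_au^a$ and $e^a=u-u^a$. The slack provided by the penalty is
\begin{equation}\label{P}
P^a=\tfrac12\sup_{\delta\le r\le1}n\mu(r)\,(e^a-\eps r^2)^+\quad\text{(Case P)},\qquad P^a=0\quad\text{(Case D)}.
\end{equation}

We now add a variable $m\in\R$ and write $\xi=(t,x,m)\in\R^{d+2}$. Define $\chi$ by $\chi(0)=0$ and $\chi'(s)=3+\arctan(s/\eps)$. Thus $1\le\chi'\le5$ and $\chi''(s)=\eps/(\eps^2+s^2)$. Set
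\[
F^a(\xi)=\chi\big(m-u^a(t,x)\big),\qquad F(\xi)=\chi\big(m-u(t,x)\big).
\]

Call a smooth function $\bar u$ on $[0,T]\times\R^d$ \emph{admissible} if it is $C$-Lipschitz in $x$ and $|\bar u-\tilde v|\le C(\eps+\delta\jb x)$. Fix such a function, a point $(\bar t,\bar x)$ with $|\bar x|\le R$, and $a\in A$. Let $\bar b,\bar\sigma,\bar\beta$ be the coefficients at $(\bar x,a)$, and let $\bar\sigma^i$ be the columns of $\bar\sigma$. Evaluating at $(\bar t,\bar x)$, put
\[
\bar m=\bar u,\quad\bar z=\bar\sigma^\top D\bar u,\quad\bar\jmath=\Mc^a\bar u,\quad\bar f=f(\bar x,a,\bar m,\bar z,\bar\jmath),\quad\bar\xi=(\bar t,\bar x,\bar m),\quad\zeta_\ell=(0,\bar\beta(\ell),\bar\jmath(\ell)).
\]
Then $|\bar b|+|\bar\sigma|+|\bar z|+|\bar f|\le CR$ and $|\zeta_\ell|\le CR[\ell]$. Consider the operator with constant coefficients
\[
\Ac\Psi=\partial_t\Psi+\bar b\cdot D_x\Psi-\bar f\,\partial_m\Psi+\tfrac12\sum_{i=1}^d(\bar\sigma^i\cdot D_x+\bar z^i\partial_m)^2\Psi+\int_L\big[\Psi(\cdot+\zeta_\ell)-\Psi-\zeta_\ell\cdot D_\xi\Psi\big]\nu(d\ell).
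\]
Let $S(\xi)=\eps+R|t-\bar t|^{1/2}+|x-\bar x|+|m-\bar m|$. Both $\bar\xi$ and $\bar\xi+\zeta_\ell$ lie on the graph of $\bar u$, above the ball $|x|\le CR$. So \eqref{ureg} gives
\begin{equation}\label{FS}
|F^a(\xi)|+|F^a(\xi+\zeta_\ell)|\le CS(\xi).
\end{equation}

\begin{Lemma}\label{linear}
For $K_0$ large, in the sense of distributions on $\R^{d+2}$,
\[
\Ac F^a\ge P^a-\Ec,\qquad\text{where}\quad\Ec=C\,\frac{S^2}{\eps}+C\,\frac{\eps}{\delta^2}\,\mathbf 1_{t\notin(0,T)} .
\]
\end{Lemma}

\begin{proof}
We first work in the interior of a compact time interval contained in $(0,T)$ in Case P, or in some $(t_k,t_{k+1})$ in Case D. For small $\theta>0$, replace each $u^{a}(t,x)$ by $\min_s\{u^{a}(s,x)+|t-s|^2/(2\theta)\}$, with $s$ in that interval. We keep the notation $u^a,e^a,P^a,F^a$. These functions converge locally uniformly as $\theta\to0$. So it suffices to prove the inequality on a given compact set for small $\theta$, and then \eqref{FS} still holds.

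Now $u^a$ is semiconcave in $(t,x)$, hence twice differentiable almost everywhere by Alexandrov's theorem. Let $(t,x)$ be such a point. Let $(s,y,a')$ attain the minimum defining $u^a(t,x)$, with $a'=a$ in Case D. Then $Du^a=(x-y)/\eps$ and $|x-y|\le C\eps$. For small $\theta$, the time $s$ is interior and $|s-t|\le\delta^2$. In Steps 1--3, $b,\sigma,\beta$ and $\Mc\tilde v$ are evaluated at $(s,y,a')$, and $\bar\Lc,\bar\Mc$ are the operators with the frozen coefficients $\bar b,\bar\sigma,\bar\beta$. With $\mathsf d=S+|a-a'|$, we have
\begin{equation}\label{dist}
|b-\bar b|+|\sigma-\bar\sigma|+\|\beta-\bar\beta\|+|y-\bar x|+|\tilde v(s,y,a')-\bar m|\le C\mathsf d .
\end{equation}

\emph{Step 1: local terms.} This is the usual inf-convolution argument (cf.\ \cite{CIL}). Let $M=D^2_xu^a(t,x)\le\mathrm{Id}/\eps$ and $N=(\mathrm{Id}-\eps M/2)^{-1}$. Use $(s+\tau,y+k,a')$ as a competitor in the definition of $u^a(t+\tau,x+Nk)$, and expand for small $(\tau,k)$. This shows that $(\partial_tu^a,Du^a,M')$ is a parabolic subjet of $\tilde v(\cdot,\cdot,a')$ at $(s,y)$, where
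\[
M'=N^\top MN-(N-\mathrm{Id})^\top(N-\mathrm{Id})/\eps .
\]
The concave function $k'\mapsto k'^\top Mk'-2|k'-k|^2/\eps$ is maximal at $k'=Nk$, where its value is at most $k^\top M'k$. Applying this to the columns of $\sigma$ and $\bar\sigma$ gives
\[
\tr(\bar\sigma\bar\sigma^\top M)\le\tr(\sigma\sigma^\top M')+C\mathsf d^2/\eps .
\]

\emph{Step 2: nonlocal terms.} Let $j'=\Mc\tilde v+(\bar\beta-\beta)\cdot Du^a$. The competitor $(s,y+\beta,a')$ for $u^a(t,x+\bar\beta)$ gives $\bar\Mc u^a-j'\le|\bar\beta-\beta|^2/(2\eps)$. Display only the last argument of $f$. Since $0\le1+\gamma\le C$, (HBC) yields
\[
\int_L(\bar\Mc u^a-j')\,d\nu+f(\bar\Mc u^a)-f(j')\le\int_L(1+\gamma)(\bar\Mc u^a-j')\,d\nu\le C\mathsf d^2/\eps .
\]
The first integral is the difference between the integral terms of $\bar\Lc u^a$ and of $\Lc^{a'}\tilde v$. Also $\|j'-\Mc\tilde v\|\le C\mathsf d$.

\emph{Step 3: the penalty.} Let $\Delta=\tilde v(s,y,\cdot)-\tilde v(s,y,a')$. By \eqref{reg}, $|\Delta|\le C\jb y\delta\le CS$. Insert Steps 1 and 2 and \eqref{dist} into the supersolution inequality for \eqref{pen}, with $n=0$ in Case D. Since $\mathsf d\le\mathsf d^2/\eps$, we obtain
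\[
\partial_tu^a+\bar\Lc u^a+f(\bar x,a,\bar m,\bar\sigma^\top Du^a,\bar\Mc u^a)+n\int_A\Delta^+d\lambda\le C_1\frac{S^2+|a-a'|^2}{\eps}.
\]
In Case P, let $a^*$ maximize $u^{a^*}(t,x)$. For $a''\in B(a^*,r)$, the competitor $(s,y,a'')$ for $u^{a^*}(t,x)$ gives $\Delta(a'')\ge e^a+\eps|a-a'|^2-\eps r^2$. Use this with arbitrary $r$ on one half of the penalty, and with $r=\delta$ on the other half. For $K_0$ large we have $n\mu(\delta)\ge2C_1/\delta^2$, so
\[
n\int_A\Delta^+d\lambda\ge P^a+C_1\delta^{-2}\big(\eps|a-a'|^2-\eps\delta^2\big)\ge P^a+C_1|a-a'|^2/\eps-C_1\eps ,
\]
because $\eps\ge\delta$. In both cases, therefore,
\begin{equation}\label{frozen}
\partial_tu^a+\bar\Lc u^a+f(\bar x,a,\bar m,\bar\sigma^\top Du^a,\bar\Mc u^a)+P^a\le CS^2/\eps .
\end{equation}

\emph{Step 4: the generator.} Put $y_0=m-u^a$, $z=\bar z-\bar\sigma^\top Du^a$ and $j=\bar\jmath-\bar\Mc u^a$. The chain rule gives
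\[
\Ac F^a=-\chi'(y_0)\big(\partial_tu^a+\bar\Lc u^a+\bar f\big)+\tfrac12\chi''(y_0)|z|^2+\int_L\big[\chi(y_0+j)-\chi(y_0)-\chi'(y_0)j\big]d\nu .
\]
By \eqref{FS}, both $y_0$ and $y_0+j$ lie in $[-CS,CS]$, where $\chi''\ge\eps/(CS^2)$. By \eqref{frozen} and the Lipschitz property of $f$,
\[
\Ac F^a\ge P^a-C\frac{S^2}\eps-C(|z|+\|j\|)+\frac{\eps}{CS^2}\big(|z|^2+\|j\|^2\big)\ge P^a-C\frac{S^2}{\eps}\qquad\text{a.e.}
\]

\emph{Step 5: distributions.} The function $F^a$ is semiconvex, so the singular part of its Hessian is nonnegative. The integrand of the nonlocal term is at least $-C|\zeta_\ell|^2/\eps$, so Tonelli's theorem applies to it. Hence the last inequality holds in the sense of distributions, and we let $\theta\to0$.

For $t\notin[0,T]$, we have $\partial_tF^a=0$, $|DF^a|\le C$ and $D^2_{(x,m)}F^a\ge-C/\eps$. There $\Ac F^a\ge-CR-CR^2/\eps\ge-C\eps/\delta^2$ and $P^a=0$. At each of the finitely many remaining times, the jump of $F^a$ is nonnegative, and so it adds a nonnegative measure to $\partial_tF^a$.
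\end{proof}

\subsection{Smoothing by a kernel with compact spectrum}

Split $\Ac=\Ac_0+\Jc$, where $\Jc\Psi=\int_{[\ell]>\delta}[\Psi(\cdot+\zeta_\ell)-\Psi]\,\nu(d\ell)$. Let $\Ac_0^*$ be the formal adjoint of $\Ac_0$. By the spectrum of a function we mean the support of its Fourier transform.

Let $k$ be the square of a nonzero real Schwartz function on $\R^{d+2}$ with spectrum in the ball of radius $1/2$. Let $\rho_1$ be the probability density proportional to $k*\jb\cdot^{-d-5}$. Since $\jb{\xi+\xi'}\le\sqrt2\jb\xi\jb{\xi'}$, it is bounded above and below by positive multiples of $\jb\xi^{-d-5}$. Put
\[
\rho(t,x,m)=\delta^{-2}\eps^{-d-1}\rho_1\Big(\frac t{\delta^2},\frac x\eps,\frac m\eps\Big),\qquad\omega(s)=1+\delta^{-2}\int\rho(\xi)\,\mathbf 1_{s+t\notin(0,T)}\,d\xi .
\]
As $\rho_1$ has a finite second moment,
\begin{equation}\label{mom}
\int_0^T\omega\le C,\qquad\int\rho(\cdot-\bar\xi)S^2\le C\eps^2,\qquad\int\rho(\cdot-\bar\xi)\,\Ec\le C\eps\,\omega(\bar t).
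\end{equation}
A translation by at most $C\delta^2$ in $t$ and $C\eps$ in $(x,m)$ changes $\rho$ by at most a constant factor.

\begin{Lemma}\label{kernel}
For all $j\ge0$, we have $|(\Ac_0^*)^j\rho|\le C(C/\delta^2)^j\rho$. The same bound holds for each derivative of $(\Ac_0^*)^j\rho$, up to a factor independent of $j$.
\end{Lemma}

\begin{proof}
Consider the functions with spectrum in the unit ball, with the norm $\sup\jb\xi^{d+5}|\phi(\xi)|$. They satisfy $\phi=k_1*\phi$ for a fixed Schwartz function $k_1$. Hence differentiation is a bounded operator on this space, which is Bernstein's inequality. Bounded translations are uniformly bounded operators too.

Write $\delta^2\Ac_0^*$ in the variables $(t/\delta^2,x/\eps,m/\eps)$. Its local coefficients are bounded by $C$, because $\eps=R\delta$ and $\int_{[\ell]>\delta}|\zeta_\ell|d\nu\le CR/\delta$. Its jumps have size at most $C[\ell]/\delta\le C$ and intensity $\delta^2\nu$. By Taylor's formula, its nonlocal part is a mixture of translated second derivatives with total weight at most $C$. So this operator has norm at most $C$. Apply its powers to $\rho_1$.
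\end{proof}

By Lemma \ref{linear}, $\Ac F^a+\Ec$ is a nonnegative measure. Multiplying $\rho$ by expanding cutoffs, we see that every translate of $\rho$ is integrable for this measure. We may also integrate by parts against functions that, together with their first two derivatives, are bounded by a multiple of $\rho$. The same holds for $\Ac_0F^a$, because
\begin{equation}\label{JF}
|\Jc F^a|\le CR/\delta=C\eps/\delta^2 .
\end{equation}

Let $\Xi$ be a random vector in $\R^d$ with $\E|\Xi|^2\le C\eps^2$. In Case P, let $\mathfrak m$ be Lebesgue measure on $\R$. In Case D, extend the grid to $(t_k)_{k\in\mathbb Z}$ with step $h$, and let $\mathfrak m$ consist of masses $c_k\in[\frac12,\frac32]\,(t_k-t_{k-1})$ at the points $t_k$. Define
\begin{equation}\label{Phi}
\Phi(\xi)=\E\int\rho(\xi'-\xi)\,F(t',x'+\Xi,m')\,\mathfrak m(dt')\,dx'dm' .
\end{equation}

\begin{Lemma}\label{implicit}
We have $1/C\le\partial_m\Phi\le C$. The equation $\Phi(t,x,\bar u(t,x))=0$ defines an admissible function $\bar u$. For the operator $\Ac$ associated with $\bar u$ and $(\bar t,\bar x,a)$,
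\[
H^a[\bar u](\bar t,\bar x)=-\Ac\Phi(\bar\xi)/\partial_m\Phi(\bar\xi).
\]
\end{Lemma}

\begin{proof}
Since $h\le\delta^2$ in Case D, the kernel $\rho(\cdot-\xi)$ has total mass in $[1/C,C]$ for $\mathfrak m(dt')dx'dm'$, and it satisfies the same moment bounds as for Lebesgue measure. So $\Phi$ is smooth, and the bounds on $\partial_m\Phi$ follow from those on $\chi'$. By \eqref{ureg}, $|\Phi(t,x,\tilde v(t,x,a))|\le C(\eps+\delta\jb x)$. Also $|D_x\Phi|\le C$. Hence $\bar u$ is admissible.

Differentiating $\Phi(t,x,\bar u(t,x))=0$ gives, at $\bar\xi$,
\[
\partial_t\Phi=-\partial_m\Phi\,\partial_t\bar u,\qquad D_x\Phi=-\partial_m\Phi\,D\bar u,\qquad(\bar\sigma^i\cdot D_x+\bar z^i\partial_m)^2\Phi=-\partial_m\Phi\;\bar\sigma^{i\top}D^2\bar u\,\bar\sigma^i .
\]
Together with $\Phi(\bar\xi+\zeta_\ell)=\Phi(\bar\xi)=0$, this proves the identity.
\end{proof}

\subsection{The penalized BSDE}

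\begin{Proposition}\label{propP}
In Case P, with $K_0$ large, every subsolution $V$ with $V(T,\cdot)\le g$ satisfies $V\le v_n+C\jb x\delta$.
\end{Proposition}

\begin{proof}
\emph{Step 1: choice of $\Xi$.} The kernel must put enough mass wherever a large jump may land. Let $L_j=\{\ell:[\ell]>\delta,\ 2^{-j-1}<[\ell]\le2^{-j}\}$ and $s_j=\int_{L_j}[\ell]^2d\nu$, keeping only the finitely many $j$ with $s_j>0$. Let $\hat x=(\hat x_j)$ be a family of points with $|\hat x_j|\le R$. Put $\hat\beta(a',\ell)=\beta(\hat x_j,a',\ell)$ for $\ell\in L_j$.

Choose a constant $c_0=1/C$ such that the measure $J=c_0\delta^2\mathbf 1_{[\ell]>\delta}\,\lambda(da')\nu(d\ell)$ has mass $|J|\le1/2$. Let $\Xi=\sum_{i=1}^{\mathsf N}\hat\beta(a_i,\ell_i)$, where the $(a_i,\ell_i)$ are independent with law $J/|J|$, and $\mathsf N$ is independent of them with $\P(\mathsf N=i)=(1-|J|)|J|^i$. If $J=0$, take $\Xi=0$. Since $\E\mathsf N\le2|J|$ and $\E\mathsf N^2\le6|J|$,
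\[
\E|\Xi|^2\le6\int|\hat\beta|^2dJ\le C\eps^2 .
\]
Shifting the geometric series by one term gives, for every $\Psi\ge0$,
\begin{equation}\label{geom}
\int\E\Psi(\Xi+\hat\beta)\,dJ\le\E\Psi(\Xi).
\end{equation}

\emph{Step 2: the barrier.} Let $\bar u_{\hat x}$ be given by Lemma \ref{implicit}, and set
\[
G(t,x)=\min_{\hat x}\big\{\bar u_{\hat x}(t,x)+\Pi_{\hat x}(x)\big\},\qquad\Pi_{\hat x}(x)=\frac\delta R\sum_js_j|x-\hat x_j|^2 .
\]
Condition (a) of Lemma \ref{barrier} holds with $\eta=\delta$. Moving one point $\hat x_j$ by a distance $r$ changes $\Xi$ in $L^1$, and hence $\bar u_{\hat x}$ uniformly, by at most $C\delta^2r\int_{L_j}[\ell]d\nu\le C\delta^22^js_jr$. In particular the minimum is attained and $G$ is continuous.

Fix $(\bar t,\bar x)$ with $|\bar x|\le R$, and a minimizer $\hat x$ at this point. Replacing $\hat x_j$ by $\bar x$ shows that $(\delta/R)s_j|\bar x-\hat x_j|^2\le C\delta^22^js_j|\bar x-\hat x_j|$. That is,
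\begin{equation}\label{close}
2^{-j}|\bar x-\hat x_j|\le C\eps .
\end{equation}
The function $\varphi=\bar u_{\hat x}+\Pi_{\hat x}$ touches $G$ from above at $(\bar t,\bar x)$, and there $H^a[\varphi]\le H^a[\bar u_{\hat x}]+C\eps$. By Lemmas \ref{barrier} and \ref{implicit}, it remains to show that $\Ac\Phi(\bar\xi)\ge-C\eps\omega(\bar t)$ for each $a$.

\emph{Step 3: absorption by the penalty.} For a function $\Psi\ge0$ of $(t,x)$, put
\[
\overline\Psi(y)=\E\int\rho(\xi-\bar\xi)\,\Psi(t,x+\Xi+y)\,d\xi .
\]
In \eqref{Phi}, write $F=F^a-(F^a-F)$, where $0\le F^a-F\le5e^a$. Apply Lemma \ref{linear} and \eqref{mom} to the first term. For the second term, use Lemma \ref{kernel} for $\Ac_0$, and discard the term of $\Jc$ that has the favorable sign. We get
\begin{equation}\label{absorb}
\Ac\Phi(\bar\xi)\ge\overline{P^a}(0)-C\eps\omega(\bar t)-C\delta^{-2}\,\overline{e^a}(0)-5\int_{[\ell]>\delta}\overline{e^a}\big(\bar\beta(\ell)\big)\nu(d\ell).
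\end{equation}
By \eqref{P}, $e^a\le\eps r^2+2P^a/(n\mu(r))$ for all $r\in[\delta,1]$. With $r=\delta$, this gives
\[
\delta^{-2}\,\overline{e^a}(0)\le\eps+(C/K_0)\overline{P^a}(0).
\]
Now let $\ell\in L_j$ and $r=[\ell]$. For $a'\in B(a,\delta/r)$, (HFC) and \eqref{close} give $|\bar\beta(\ell)-\hat\beta(a',\ell)|\le C\eps$. Hence $\overline{P^a}(\bar\beta(\ell))\le C\,\overline{P^a}(\hat\beta(a',\ell))$. Averaging over $a'$ in this ball yields
\[
\overline{e^a}\big(\bar\beta(\ell)\big)\le\eps[\ell]^2+\frac{C}{n\mu(r)\mu(\delta/r)}\int_A\overline{P^a}\big(\hat\beta(a',\ell)\big)\lambda(da').
\]
By \eqref{cond}, the fraction is at most $C\delta^2/K_0$. By \eqref{geom}, the integral in \eqref{absorb} is therefore at most $C\eps+(C/K_0)\overline{P^a}(0)$. For $K_0$ large, the first term of \eqref{absorb} absorbs both multiples of $\overline{P^a}(0)$.
\end{proof}

\subsection{The discretely constrained BSDE}

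On a uniform grid, the next lemma holds with $c_k=h$ and rescaled periodic Bernoulli polynomials. For a general grid we use an iteration from irregular sampling theory \cite{FG} and the argument behind Bohr's inequality for primitives.

\begin{Lemma}\label{weights}
There are masses $c_k\in[\frac12,\frac32]\,(t_k-t_{k-1})$ and right-continuous functions $B_j$ on $\R$, $j\ge1$, such that
\[
B_1'=1-\mathfrak m,\qquad B_{j+1}'=B_j,\qquad|B_j|\le(Ch)^j ,
\]
the derivatives being taken in the sense of distributions.
\end{Lemma}

\begin{proof}
For bounded $\phi$, let $\Ic\phi(t)=\int_{t_k}^t\phi$ on $[t_k,t_{k+1})$, so that $\|\Ic\phi\|_\infty\le h\|\phi\|_\infty$. Rescale a fixed real Schwartz function to obtain $k_1$ with Fourier transform equal to $1$ on $O=(-1/(Mh),1/(Mh))$ and $\|k_1'\|_{L^1}\le C/(Mh)$. For a large constant $M$, the map $\phi\mapsto1+k_1'*\Ic\phi$ is a contraction of $L^\infty$ with ratio $1/3$. Its fixed point satisfies $|\phi-1|\le1/2$.

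Put $c_k=\int_{t_{k-1}}^{t_k}\phi$ and $B_1=\Ic\phi-k_1*\Ic\phi$. Then $B_1'=\phi-\mathfrak m-(\phi-1)=1-\mathfrak m$ and $|B_1|\le Ch$. The spectrum of $B_1$ avoids $O$.

Rescale another real Schwartz function to obtain $k_2$ with integral $1$ and spectrum in $O$. The function $k_3(t)=\mathbf 1_{t\ge0}-\int_{-\infty}^tk_2$ satisfies $\|k_3\|_{L^1}\le Ch$. Set $B_{j+1}=k_3*B_j$. By induction $k_2*B_j=0$, so $B_{j+1}'=B_j-k_2*B_j=B_j$.
\end{proof}

\begin{Proposition}\label{propD}
In Case D, with $K_0$ large, every subsolution $V$ with $V(T,\cdot)\le g$ satisfies $V\le v^h+C\jb x(\delta+h\Lambda(\delta)/\delta)$.
\end{Proposition}

\begin{proof}
Take $\Xi=0$, the masses of Lemma \ref{weights}, and $G=\bar u$ from Lemma \ref{implicit}. We apply Lemma \ref{barrier} with $\eta=\delta+h\Lambda(\delta)/\delta$. Since $\omega\ge1$, it suffices to prove
\begin{equation}\label{goalD}
\Ac\Phi(\bar\xi)\ge-C\eps\omega(\bar t)-C\eps h\Lambda(\delta)/\delta^2 .
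\end{equation}
At the grid times $F=F^a$. So $\Phi(\xi)=\Qc(\rho(\cdot-\xi))$, where $\Qc(\phi)=\sum_kc_k\int(\phi F^a)(t_k,x,m)\,dx\,dm$.

\emph{Step 1: an Euler--Maclaurin formula.} For $\phi$ a translate of $\rho$ or of $\Ac_0^*\rho$, let
\[
\Tc\phi=\sum_{j\ge0}B_{j+1}(t)\,(\Ac_0^*)^j\phi .
\]
Since $h/\delta^2\le1/K_0$, Lemmas \ref{kernel} and \ref{weights} show that the series converges on each cell, together with its first derivative in $t$ and its derivatives in $(x,m)$. The only time derivative in $\Ac_0^*$ is $-\partial_t$. So the sum telescopes, and $\Ac_0^*\Tc\phi=-\phi$ on each open cell. At $t_k$, the right-continuous function $\Tc\phi$ jumps by $-c_k\phi$.

Integrate by parts on each cell, and add the mass $F^a(t_k+)-F^a(t_k)$ that $\Ac_0F^a$ carries at $t_k$. The terms at $t_k$ are
\[
\Tc\phi(t_k-)F^a(t_k)-\Tc\phi(t_k)F^a(t_k+)+\Tc\phi(t_k)\big(F^a(t_k+)-F^a(t_k)\big)=c_k(\phi F^a)(t_k).
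\]
Hence
\begin{equation}\label{EM}
\Qc(\phi)=\int\phi F^a+\int\Tc\phi\;d(\Ac_0F^a).
\end{equation}

\emph{Step 2: positivity.} Let $\rho_0=\rho(\cdot-\bar\xi)$ and $\tilde\rho=\rho_0+\Tc\Ac_0^*\rho_0$. For $K_0$ large,
\begin{equation}\label{pos}
|\tilde\rho-\rho_0|\le Ch\delta^{-2}\rho_0\le\rho_0/2 .
\end{equation}
By \eqref{EM}, $\Ac_0\Phi(\bar\xi)=\Qc(\Ac_0^*\rho_0)=\int\tilde\rho\,d(\Ac_0F^a)$. Since $\tilde\rho\ge0$, Lemma \ref{linear} and \eqref{mom} give
\[
\Ac\Phi(\bar\xi)\ge-C\eps\omega(\bar t)+\Jc\Phi(\bar\xi)-\int\tilde\rho\,\Jc F^a .
\]
If $\nu=0$, the proof is complete.

\emph{Step 3: large jumps.} Let $\zeta$ be $0$ or one of the $\zeta_\ell$, and let $\rho_\zeta=\rho_0(\cdot-\zeta)$. By \eqref{FS}, $\int\rho_\zeta|F^a|\le C\eps$. So $\int\rho_\zeta\,d(\Ac_0F^a)\le C\eps/\delta^2$ by Lemma \ref{kernel}. On the other hand, \eqref{JF} gives $\Ac_0F^a\ge-\Ec-C\eps/\delta^2$, and $\int\rho_\zeta\Ec\le C\eps/\delta^2$ because $|\zeta|\le CR=C\eps/\delta$. Together these bounds give $\int\rho_\zeta\,d|\Ac_0F^a|\le C\eps/\delta^2$.

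Since $|\Tc\rho_\zeta|\le Ch\rho_\zeta$, it follows from \eqref{EM} and \eqref{pos} that
\[
\Big|\Phi(\bar\xi+\zeta)-\int\tilde\rho\,F^a(\cdot+\zeta)\Big|\le\int|\Tc\rho_\zeta|\,d|\Ac_0F^a|+\int|\tilde\rho-\rho_0|\,|F^a(\cdot+\zeta)|\le\frac{C\eps h}{\delta^2}.
\]
Integrating over $\{[\ell]>\delta\}$ proves \eqref{goalD}.
\end{proof}

\begin{Remark}
The coefficients in \cite{JPR} may be $1/2$-H\"older in time and merely continuous in $a$. The proof of Proposition \ref{propD} accommodates this. In Case D we have $a'=a$, and time dependence only adds a term $CR|s-\bar t|^{1/2}\le CS$ to \eqref{dist}.
\end{Remark}

\subsection{Viscosity properties of the minimal solution}\label{final}

\begin{proof}[Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}]
We assume (H$g$) in Steps 1--3.

\emph{Step 1: penalization and existence.} At a maximizer $a$ of $v_i(t,x,\cdot)$, we have $\Delta\le0$ in \eqref{pen}. So $\hat v_i$ is a subsolution of \eqref{HJB} for every $i$. Under \eqref{cond}, Proposition \ref{propP} gives $\hat v_i\le v_n+C\jb x\delta$. Letting $i\to\infty$,
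\[
v(t,x,a')\le v_n(t,x,a)+C\jb x\delta\le v(t,x,a)+C\jb x\delta,\qquad a,a'\in A .
\]
By (H$\lambda$), for each $\delta$ condition \eqref{cond} holds for all large $n$. So $v$ does not depend on $a$, and $(v-v_n)/\jb x\to0$ uniformly. In particular $v$ is continuous. If $\mu(r)\ge cr^q$, then \eqref{cond} holds with $\delta=(K_0/(c^2n))^{1/(q+2)}$. When this exceeds $1$, we use $|v|+|v_n|\le C\jb x$ instead. This proves Theorem \ref{T2}.

By stability of viscosity solutions, $v=\lim\hat v_n$ is a subsolution. By \eqref{pen}, $H^a[v_n(\cdot,\cdot,a)]\le\lambda(A)\osc_Av_n$ in the viscosity sense, for each $a$. The right side tends to $0$ locally uniformly, so $v$ is a supersolution. By Proposition \ref{propP}, $v$ dominates every subsolution with terminal value at most $g$.

\emph{Step 2: the upper bound in Theorem \ref{T3}.} Apply Proposition \ref{propD} to $V=v$. If $h\le\delta^2<K_0h\le1$, use it with $\sqrt{K_0h}$ in place of $\delta$ and recall that $\Lambda$ is nonincreasing. If $K_0h>1$, use $|v|+|v^h|\le C\jb x$. The stated orders follow by taking $\delta=h^{1/(2+\alpha)}$, and $\alpha=2$ is always allowed.

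\emph{Step 3: comparison.} Apply Step 1 to a singleton $\{a\}$, for which $v_n=v_0$ for all $n$. It shows that the BSDE solution with constant control $a$ dominates every subsolution of $-H^a=0$ with smaller terminal value. The generator $-f(x,a,-y,-z,-u)$ also satisfies (HBC). So, by symmetry, this solution lies below every supersolution of $-H^a=0$ with larger terminal value. Both statements hold for any horizon and any Lipschitz terminal condition.

Let $V$ be a supersolution of \eqref{HJB} with $V(T,\cdot)\ge g$. It is a supersolution for each fixed $a$. Backward induction on the grid gives $V\ge v^h$ for the scheme with $\lambda=0$. Letting $h\to0$ and using Step 2, we get $V\ge v$. This proves Theorem \ref{T1} under (H$g$).

For any $\lambda$, on $[t_k,t_{k+1})$ the function $\max_av^h$ coincides with the subsolution $\hat v_0$ that has terminal value $w_{k+1}$ at $t_{k+1}$. Comparison and backward induction give $v^h\le v$. This completes the proof of Theorem \ref{T3}.

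\emph{Step 4: general terminal conditions.} Write $v_n[g]$ and $v[g]$ to show the dependence on $g$. First let $g$ be Lipschitz in $(x,a)$. By Lemma \ref{apriori}(ii) with $s=T$, at time $T-\tau$ we have
\[
|v_n[g]-v_n[\hat g]|\le C\jb x\big(\sqrt\tau+r+e^{-n\mu(r)\tau}\big).
\]
By Lemma \ref{apriori}(i) with horizon $T-\tau$, such a bound holds on $[0,T-\tau]$. Let $n\to\infty$ and then $r,\tau\to0$. We obtain $v[g]=v[\hat g]$ for $t<T$, so Theorem \ref{T1} holds for $g$.

For general $g$, choose $p\ge1$ and Lipschitz functions $g_k$ with $|g-g_k|\le\jb x^p/k$. By Lemma \ref{apriori}(i), $|v[g]-v[g_k]|\le C_p\jb x^p/k$. Independence of $a$, continuity and the viscosity property therefore pass to the limit. If $V$ is a subsolution with $V(T,\cdot)\le\hat g$, then by \eqref{Gamma}, $V-\Gamma_p/k$ is a subsolution with terminal value at most $\hat g_k$. Hence $V\le v[g_k]+\Gamma_p/k$, and $V\le v[g]$ in the limit. For supersolutions, use $V+\Gamma_p/k$.
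\end{proof}

\section{Optimality of the rates}

We prove Theorem \ref{T4}. In all the examples $T=1$, $b=0$ and $f=f(x,a)$. Then $v$ is the value function of the associated control problem (see \cite{Ph} and \cite[Remark 3.3]{KP}). By Step 2 of Lemma \ref{apriori}, $v_n(0,x,a)=\E^{\kappa}[\int_0^1f(X_t,I_t)dt+g(X_1)]$ for some $\kappa$ with values in $[1,n+1]$.

\begin{proof}[Proof of (i)]
Let $q\ge1$. Take $A=[0,1]^q$ with Lebesgue measure, $\sigma=1$, $g=0$ and $f=-|a-xe_1|$, where $e_1$ is the first basis vector. Start from $x=0$, so that $X=W$. An optimal control is the projection of $W_te_1$ on $A$. Hence, for any $r>0$,
\[
v(0,0)-v_n(0,0,a)\ge r\int_{1/2}^1\P^\kappa\big(W_t\in[0,1],\ |I_t-W_te_1|>r\big)dt .
\]
Let $\tau=c\,n^{-2/(q+2)}\le1/2$ and $r=\sqrt\tau/10$. If $|I_t-W_te_1|\le r$, then one of three events occurs:
\begin{itemize}
\item $|I_{t-\tau}-W_te_1|\le r$, which has probability at most $1/10$;
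\item $|W_t-W_{t-\tau}|>10\sqrt\tau$, which has probability at most $1/100$;
\item $\pi$ charges $(t-\tau,t]\times B(W_{t-\tau}e_1,11\sqrt\tau)$, which has probability at most $(n+1)\tau(22\sqrt\tau)^q$.
\end{itemize}
For small $c$ the last bound is at most $1/10$. Since $\P^\kappa(W_t\in[0,1])\ge1/3$, the error is at least $r/20$.

For $q=0$, take $A=\{0,1\}$ with counting measure, $\sigma=a$, $f=0$ and $g=-|x|$. Then $v(0,0)=0$. Start from $(x,a)=(0,1)$ and let $\tau=1/(4n+4)$. With $\P^\kappa$-probability at least $3/4$, we have $I=1$ on $[0,\tau]$ and so $X_\tau=W_\tau$. Hence $-v_n(0,0,1)=\E^\kappa|X_1|\ge\E^\kappa|X_\tau|\ge c\sqrt\tau$.
\end{proof}

\begin{proof}[Proof of (ii)]
Take $A=\{0,1\}$, $\sigma=a$, $g=-|x|$ and $f=x^+-(1-a)(x^+\wedge1)$. Start from $x=1$. Under any control $(a_t)$, the process $X$ is a martingale. So $\E X_t^+=1+\E X_t^-$, and $\E X_t^-$ is nondecreasing. The reward is
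\[
\int_0^1\E X_t^-dt-2\E X_1^--\E\int_0^1(1-a_t)(X_t^+\wedge1)dt\le-\E X_1^--\E\int_0^1(1-a_t)(X_t^+\wedge1)dt .
\]
Using $a=1$ until $X$ hits $0$, and $a=0$ afterward, gives the reward $0$. Thus $v(0,1)=0$.

Now take a policy that is constant on cells. The increments of $X$ over the cells with $a=1$, completed by independent ones, define a random walk $(S_j)$ with $S_0=1$ and centered Gaussian steps of variance $h$. Let $j^*$ be the first $j$ with $S_j\le\sqrt h$. The event
\[
\Omega_0=\{j^*\le N/2,\ S_{j^*}\ge\sqrt h/2\}
\]
has probability bounded below. Indeed, $\P(S_{N/2}\le0)$ does not depend on $N$, and a standard Gaussian $\mathsf Z$ satisfies $\P(\mathsf Z\le z+\frac12\mid\mathsf Z\ge z)\ge\P(|\mathsf Z|\le\frac12)$ for $z\ge0$.

On $\Omega_0$ there are two possibilities. If the policy starts a $(j^*+1)$th cell with $a=1$, then at that time the conditional expectation of $X_1^-$ is at least $\sqrt h\,\E(\mathsf Z-1)^+$. If it does not, it spends a time at least $1/2$ with $a=0$ and $X\ge\sqrt h/2$. So the reward is at most $-c\sqrt h$.
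\end{proof}

\begin{proof}[Proof of (iii)]
Let $p$ be a large prime and $\F$ the field with $M=p^k$ elements. Identify $\F$ additively with $(\mathbb Z/p\mathbb Z)^k$. Let $\iota$ lift each coordinate to $\{-\frac{p-1}2,\dots,\frac{p-1}2\}$; this map is odd. Put
\[
r=M^{-1/2},\qquad s=r/p^2,\qquad h=M^{-2},\qquad\text{so that}\quad s=h^{1/4+1/k}.
\]
Let $A=p^{-1}\iota(\F^2)$, with points labeled by $(a_1,a_2)\in\F^2$. Let $L$ consist of $2M$ points of $[r/2,r]$, each of $\nu$-mass $1/2$, labeled by $(i,\theta)\in\{1,2\}\times\F$. Take $\sigma=0$, $f=0$, and
\[
\beta\big(a,(1,\theta)\big)=s\,\iota(\theta,0,\theta a_2),\qquad\beta\big(a,(2,\theta)\big)=s\,\iota(0,\theta,\theta a_1).
\]
Then $\int[\ell]^2d\nu\le1$ and $|\beta|\le\sqrt k\,r/p$. Distinct points of $A$ are at distance at least $1/p$. So (HFC) holds on $A$ uniformly in $p$, and $\beta$ has an extension in $a$ with comparable constants.

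By oddness, $\int\beta\,d\nu=0$. Started from $0$, the process $X/s$ therefore stays in $\mathbb Z^{3k}$. Let $(x_1,x_2,x_3)\in\F^3$ be its residue, and let $D=x_3-x_1x_2$. A jump with mark $(1,\theta)$ adds $\theta(a_2-x_2)$ to $D$. A jump with mark $(2,\theta)$ adds $\theta(a_1-x_1)$. Let $g=-\min(s,\operatorname{dist}(\cdot,\Sigma))$, where $\Sigma$ is the set of points of $s\mathbb Z^{3k}$ with $D=0$. Then $g$ is $1$-Lipschitz and $g(X_1)=-s\mathbf 1_{D_1\ne0}$. The feedback $a=(x_1,x_2)$ keeps $D=0$, so $v(0,0)=0$.

Now take a policy that is constant on cells. Jumps occur at rate $M$. A given cell contains exactly two jumps, of types $1$ and $2$ in this order, with probability $e^{-1/M}h/8\ge h/16$. So some cell does with probability at least $1-e^{-1/16}$. The total number of jumps is at most $2M$ with probability tending to $1$.

Condition on jump times and types for which both events occur. The marks $\theta$ remain independent and uniform. In the first such cell, the first jump makes $x_1\ne a_1$ with probability $1-1/M$, and the second then makes $D\neq0$ with probability $1-1/M$. Each later jump either leaves $D$ unchanged or makes it uniform. So $D_1\ne0$ with conditional probability at least $(1-1/M)^{2M}$. It follows that $v^h(0,0,a)\le-cs$.
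\end{proof}

\section{Conclusion}

The representation of \cite{KP} holds for every compact control set and identifies the unique viscosity solution. Under (H$g$), its penalization converges with the optimal exponent $1/(q+2)$, whatever the L\'evy measure and without convexity or ellipticity. For time discretization, the optimal exponent is $1/2$ for finite L\'evy measures, and $1/4$ is the best exponent valid in all dimensions with constants depending only on the assumptions and on \eqref{data}. We do not claim that $1/4$ is optimal in a fixed dimension, nor that $1/(2+\alpha)$ is optimal for $0<\alpha<2$. These two questions remain open.

\end{document}
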